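\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}

\DeclareMathOperator{\M}{M}
\DeclareMathOperator{\E}{E}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\hgt}{ht}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\newtheorem{defn}{Definition}

\begin{document}

\title{Spectral moments of weighted trees with given degree sequence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A$ be a nonnegative symmetric matrix whose graph is a tree. Suppose that the degrees, the diagonal entries and the squared off-diagonal entries are prescribed up to order, or only bounded in the sense of majorization. We prove that every spectral moment $\tr A^k$ is largest for the greedy tree with its weights in decreasing order. This extends a theorem of Andriantiana and Wagner on adjacency matrices and covers, for instance, the Laplacian moments. We also give a best possible threshold from which on the inequality is strict for even $k$. If the degrees are prescribed separately in the two colour classes, we show that a single tree maximizes the number of homomorphisms from every graph. In contrast, the theorem of Andriantiana and Wagner fails for walks that need not be closed, at every sufficiently large length, and it fails for $\sum|\lambda_i|^\alpha$ whenever $\alpha>0$ is not an even integer.
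\end{abstract}

\maketitle

\section{Introduction}

A \emph{weighted tree} is a tree $T$ on $n\geq2$ vertices with vertex weights $p(v)\geq0$ and edge weights $q(e)>0$. Its matrix $A=A(T)$ has the entries $A_{vv}=p(v)$, $A_{uv}=\sqrt{q(uv)}$ for edges $uv$, and zero elsewhere. Every nonnegative symmetric matrix whose graph is a tree is of this form. If $\lambda_1,\dots,\lambda_n$ are the eigenvalues of $A$, then the $k$-th \emph{spectral moment} of $T$ is
\[
\M_k(T)=\sum_{i=1}^n\lambda_i^k=\tr A^k .
\]
The diagonal entry $C_v(k;T)=(A^k)_{vv}$ is the total weight of the closed walks of length $k$ at $v$. Here a step along an edge $e$ contributes a factor $\sqrt{q(e)}$, and a pause at a vertex $w$ contributes a factor $p(w)$. We write $\M_{k,j}(T)$ for the sum of the $j$ largest of the numbers $C_v(k;T)$, so that $\M_{k,n}=\M_k$. For an everywhere convergent real power series $f(x)=\sum_k a_kx^k$, put
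\[
\E_f(T)=\sum_{i=1}^nf(\lambda_i)=\sum_{k\geq0}a_k\M_k(T).
\]
In the \emph{unweighted} case $p=0$, $q=1$, the matrix $A$ is the adjacency matrix and $\E_{\exp}$ is the Estrada index \cite{Es}. The choice $p=\deg$, $q=1$ gives the Laplacian spectrum and the Laplacian Estrada index.

Many extremal problems for trees with a given degree sequence $D$ are solved by the greedy tree $G(D)$; see \cite{ARW} for an overview. It maximizes the spectral radius \cite{BL} and the Laplacian spectral radius \cite{Zh}, and Tan \cite{Tan} treated the spectral radius when the edge weights are prescribed too. Andriantiana and Wagner \cite{AW} proved that, in the unweighted case, $G(D)$ maximizes every $\M_k$ among the trees whose degree sequence is majorized by $D$, and that it does so uniquely for all sufficiently large even $k$.

In Section~\ref{Sec:main} we extend this theorem to all weighted trees. If the degrees, the vertex weights and the edge weights may be arranged independently of one another, then all $\M_{k,j}$ are maximized by the greedy tree $G$ with decreasing weights (Theorem~\ref{Th:main}). It is the only maximizer of $\M_k$ for every even $k\geq\min(n,2\diam G)$. For unweighted trees $2\diam G$ can be replaced by $4\lfloor\diam G/2\rfloor$, which is best possible for each diameter $\geq4$. The same method shows that one tree maximizes all homomorphism counts once the degrees in each colour class are given (Theorem~\ref{Th:hom}). In Section~\ref{Sec:diff} the degrees and both lists of weights are only bounded by majorization. One consequence is that the Volkmann tree has the largest Laplacian moments and the largest Laplacian Estrada index among trees of given order and maximum degree.

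Two further strengthenings of the unweighted theorem suggest themselves. The first is to count all walks instead of closed ones. This is known to work when the degrees on each level of a vertex-rooted tree are fixed \cite{AW}, and also for Csikv\'ari's order on trees \cite{Cs,BT}. The second is to allow real exponents. We disprove both in Section~\ref{Sec:limits}.

The strongest earlier form of the theorem that we know is due to Chen, Gray, Jin and Zhang \cite{CGJZ}, who proved the inequalities for $\M_{k,j}$ in the unweighted case. Ili\'c and Zhou \cite{IZ} found the extremal trees for the Laplacian Estrada index when only the order is given. From \cite{SWW,AW} we take the strategy of comparing trees level by level through majorization and then changing the root. The exchange argument in Lemma~\ref{Lem:sort} is a variant of those used for the Wiener index in \cite{SzWW,Go}. Theorem~\ref{Th:hom} is a tree analogue of the inequality of Brascamp, Lieb and Luttinger \cite{BLL}; convolution inequalities of this kind on regular trees are due to Pruss \cite{Pr}.

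\section{Preliminaries}

Degree sequences and lists of weights are written in non-increasing order.

\begin{defn}
Let $D=(d_1,\dots,d_n)$ be the degree sequence of a tree. The \emph{greedy tree} $G(D)$ has vertices $g_1,\dots,g_n$. The children of $g_1$ are $g_2,\dots,g_{d_1+1}$, and for $i=2,3,\dots$ the next $d_i-1$ vertices are the children of $g_i$. Given $P=(p_1,\dots,p_n)$ and $Q=(q_2,\dots,q_n)$, the \emph{weighted greedy tree} $G(D,P,Q)$ has weight $p_i$ on $g_i$ and weight $q_i$ on the edge from $g_i$ to its parent.
\end{defn}

\begin{defn}\label{Def:bi}
Let $D_X=(a_1,a_2,\dots)$ and $D_Y=(b_1,b_2,\dots)$ be the degree sequences of the colour classes $X,Y$ of a tree. The \emph{bipartite greedy tree} $G(D_X,D_Y)$ has vertices $x_1,x_2,\dots$ and $y_1,y_2,\dots$, and contains the edge $x_1y_1$. In addition, for $i=1,2,\dots$, the vertex $x_i$ is joined to the next $a_i-1$ vertices of the list $y_2,y_3,\dots$, and $y_i$ is joined to the next $b_i-1$ vertices of the list $x_2,x_3,\dots$.
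\end{defn}

The root of a tree may be a vertex or an edge. Level $0$ consists of the root vertex or of both ends of the root edge, and level $i+1$ consists of the children of the vertices on level $i$. A vertex counts as its own ancestor and descendant.

In a \emph{labelled} tree each vertex $v$ carries nonnegative numbers $f_1(v),\dots,f_m(v)$. A rooted weighted tree is labelled by $p(v)$ and by the weight $q(v)$ of the edge from $v$ to its parent. On level $0$ we let $q(v)$ be the weight of the root edge, or $0$ if the root is a vertex.

\begin{defn}
A rooted labelled tree is \emph{level greedy} if its levels can be ordered so that children of earlier vertices come earlier, and the degrees and each of the labels are non-increasing along every level. We always use such an order. For a rooted labelled tree $T$, the \emph{rearrangement} $T^*$ is the level greedy tree that has, on each level, the same multiset of degrees and the same multiset of values of each label as $T$.
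\end{defn}

Let $a$ be a family and $b=(b_1,\dots,b_l)$ a sequence, each consisting of $l$ nonnegative numbers. We write $a\preccurlyeq b$ if $b$ is non-increasing and, for every $j$, any $j$ members of $a$ have sum at most $b_1+\dots+b_j$. For power series in $t$, both $\leq$ and $\preccurlyeq$ are meant coefficient by coefficient. Sums and products of families are taken entrywise.

\begin{defn}
A level greedy tree $G$ \emph{dominates} a rooted labelled tree $T$ if the two trees have the same type of root and the same level sizes, and on each level the degrees and each of the labels of $T$ are in the relation $\preccurlyeq$ to those of $G$.
\end{defn}

In particular, $T^*$ dominates $T$. The next two lemmas are essentially contained in \cite{SWW,AW}.

\begin{lem}\label{Lem:ring}
If $a\preccurlyeq b$ and $a'\preccurlyeq b'$, then $a+a'\preccurlyeq b+b'$ and $aa'\preccurlyeq bb'$. If $a\preccurlyeq b$ are families of power series without constant terms and $\varphi$ is a power series with nonnegative coefficients, then $\varphi(a)\preccurlyeq\varphi(b)$.
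\end{lem}

\begin{proof}
The statement on sums is clear. For families of numbers, let $a_{[i]}$ and $a'_{[i]}$ be the $i$-th largest members. By the rearrangement inequality and two Abel summations, any $j$ members of $aa'$ have sum at most
\[
\sum_{i\leq j}a_{[i]}a'_{[i]}\leq\sum_{i\leq j}b_ia'_{[i]}\leq\sum_{i\leq j}b_ib'_i .
\]
The statements on power series follow by expanding the coefficients.
\end{proof}

If $a$ is indexed by a level, define $a^{\uparrow}$ on the previous level by summing $a$ over the children of each vertex. Define $a^{\downarrow}$ on the next level by giving each vertex the value of its parent.

\begin{lem}\label{Lem:updown}
Let $G$ dominate $T$, and let $a$ and $b$ be indexed by corresponding levels of $T$ and $G$. If $a\preccurlyeq b$, then $a^{\uparrow}\preccurlyeq b^{\uparrow}$ and $a^{\downarrow}\preccurlyeq b^{\downarrow}$.
\end{lem}

\begin{proof}
Both $b^\uparrow$ and $b^\downarrow$ are non-increasing, because $G$ is level greedy. Any $j$ vertices on a level of $T$ have at most as many children as the first $j$ vertices on that level of $G$, and the children of the latter form an initial segment. Hence $a^{\uparrow}\preccurlyeq b^{\uparrow}$.

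Now let $\chi$ be the indicator of $j$ vertices on the next level of $T$, and $\chi'$ that of the first $j$ vertices on the next level of $G$. By the first part and Lemma~\ref{Lem:ring},
\[
\sum_w a^\downarrow_w\chi_w=\sum_v a_v\chi^\uparrow_v\leq\sum_v b_v(\chi')^\uparrow_v=\sum_w b^\downarrow_w\chi'_w .\qedhere
\]
\end{proof}

\section{Trees with given degree sequence}\label{Sec:main}

\subsection{Vertex rooted trees}

Let $d$ denote distance, and fix nonnegative integers $r_{ab}=r_{ba}$ for distinct $a,b\in\{1,\dots,m\}$. For a tree with labels $f_1,\dots,f_m$, put
\begin{equation}\label{Eq:N}
N(T)=\sum_{\substack{v_1,\dots,v_m\in V(T)\\ d(v_a,v_b)\leq r_{ab}\text{ for all }a\neq b}}f_1(v_1)\cdots f_m(v_m).
\end{equation}

\begin{lem}\label{Lem:N}
If $G$ dominates the vertex-rooted labelled tree $T$, then $N(T)\leq N(G)$.
\end{lem}

\begin{proof}
It suffices to compare the terms in which each $v_a$ lies on a prescribed level $\ell_a$. Put $j_{ab}=\max(0,\lceil(\ell_a+\ell_b-r_{ab})/2\rceil)$. If some $j_{ab}$ exceeds $\min(\ell_a,\ell_b)$, neither tree has such terms. Otherwise $d(v_a,v_b)\leq r_{ab}$ says exactly that $v_a$ and $v_b$ have the same ancestor on level $j_{ab}$.

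Let $\Gamma_i$ be the graph on $\{a:\ell_a\geq i\}$ in which $a$ and $b$ are adjacent if $j_{ab}\geq i$. For a component $K$ of $\Gamma_i$ and a vertex $v$ on level $i$, let $N^{i,K}_v$ be the sum of $\prod_{a\in K}f_a(v_a)$ over all tuples $(v_a)_{a\in K}$ of descendants of $v$ that lie on the prescribed levels and satisfy the conditions within $K$. Then
\[
N^{i,K}=\prod_{a\in K,\ \ell_a=i}f_a\cdot\prod_{K'}\big(N^{i+1,K'}\big)^{\uparrow},
\]
where $K'$ runs through the components of $\Gamma_{i+1}$ contained in $K$. Indeed, the vertices indexed by one $K'$ must lie below a common child of $v$, while a pair not contained in one $K'$ has $j_{ab}\leq i$, so that its condition holds automatically. By Lemmas~\ref{Lem:ring} and~\ref{Lem:updown} and downward induction on $i$, we get $N^{i,K}(T)\preccurlyeq N^{i,K}(G)$. Since $\Gamma_0$ is complete, the case $i=0$ is the assertion.
\end{proof}

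We turn to closed walks in a rooted weighted tree, with either type of root. Let $T_v$ be the subtree formed by the descendants of $v$, and put
\[
c_v=\sum_{k\geq0}C_v(k;T_v)t^k,\qquad R_v=\sum_{k\geq0}C_v(k;T)t^k .
\]
Splitting a closed walk in $T_v$ at its returns to $v$ gives
\begin{equation}\label{Eq:rec}
c_v=\frac1{1-e_v},\qquad e_v=tp(v)+\sum_{w\text{ child of }v}h_w,\qquad h_w=t^2q(w)c_w .
\end{equation}
If $v$ has a parent $u$, then splitting a closed walk at its first and last visit to $u$ gives
\begin{equation}\label{Eq:R}
R_v=c_v+c_vh_vR_u .
\end{equation}

\begin{lem}\label{Lem:vertex}
Let $G$ dominate the rooted weighted tree $T$. Then $e(T)\preccurlyeq e(G)$, $c(T)\preccurlyeq c(G)$ and $h(T)\preccurlyeq h(G)$ on every level. If the root is a vertex, then also $R(T)\preccurlyeq R(G)$ on every level.
\end{lem}

\begin{proof}
The first assertion follows from \eqref{Eq:rec} and Lemmas~\ref{Lem:ring} and~\ref{Lem:updown}, starting with the last level. For a root vertex $v$ we have $R_v=c_v$. Since \eqref{Eq:R} reads $R=c+chR^\downarrow$, the same lemmas carry the relation $R(T)\preccurlyeq R(G)$ from each level to the next.
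\end{proof}

\subsection{Edge rooted trees}

If the root is an edge $uv$, we write
\begin{equation}\label{Eq:sd}
e_u=s+\delta,\qquad e_v=s-\delta,\qquad\tau=t^2q(uv).
\end{equation}
In a level greedy tree, $u$ is the first vertex of level $0$. Call a formal power series in the three variables $e_u,e_v,\tau$ \emph{admissible} if its coefficients are nonnegative, and remain nonnegative when it is rewritten in the variables $s,\delta,\tau$.

\begin{lem}\label{Lem:edge}
Let $G$ dominate the edge-rooted weighted tree $T$. Then the value of any admissible series for $T$ is at most its value for $G$. Moreover, $R(T)\preccurlyeq R(G)$ on every level.
\end{lem}

\begin{proof}
Let primes refer to $G$. By Lemma~\ref{Lem:vertex}, we have $e_u,e_v\leq e'_u$ and $e_u+e_v\leq e'_u+e'_v\leq2e'_u$. We can therefore increase the coefficients of $e_u$ and $e_v$ until their sum is $e'_u+e'_v$, keeping both at most $e'_u$. This does not decrease the value of an admissible series. Afterwards $s=s'$ and $-\delta'\leq\delta\leq\delta'$. Since also $\tau\leq\tau'$, the first assertion follows.

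Next, we have
\[
R_u=\frac1{1-e_u-\tau/(1-e_v)}=\frac{1-s+\delta}{(1-s)^2-\delta^2-\tau}
=\Big(\frac1{1-s}+\frac{\delta}{(1-s)^2}\Big)\sum_{j\geq0}\frac{(\delta^2+\tau)^j}{(1-s)^{2j}},
\]
and $R_v$ is obtained by changing the sign of $\delta$. Thus $R_u$ and $R_u+R_v$ are admissible, and $R'_u\geq R'_v$. As the two ends of the root edge of $T$ can be named in either order, we get $R(T)\preccurlyeq R(G)$ on level $0$. The other levels follow from \eqref{Eq:R} as before.
\end{proof}

We now study strictness, for both types of root. The \emph{branch} $B_w$ consists of $T_w$ and the edge from $w$ to its parent. The parent is called the \emph{top} of the branch, and its weight is ignored. Depths and the height $\hgt$ are measured from the top. We write $h_B=h_w$ for $B=B_w$. This series enumerates the walks that leave the top and end at their first return to it. The \emph{empty branch} consists of a top only and has $h_B=0$.

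We write $B\geq B'$ if $B'$ can be embedded in $B$, top to top, so that no weight exceeds the weight of its image. We write $B>B'$ if moreover $B$ and $B'$ are not isomorphic. The same notation is used for the rooted trees $T_w$. By induction from the last level, both the $T_w$ and the $B_w$ are non-increasing along each level of a level greedy tree.

A series with nonnegative coefficients is \emph{positive from $a$} if the coefficient of $t^k$ is positive for $k=a$ and for all even $k\geq a$. The product of two series that are positive from $a$ and from $a'$ is positive from $a+a'$.

\begin{lem}\label{Lem:defect}
If $B>B'$, then $(h_B-h_{B'})/(1-h_B)$ is positive from some $a\leq\hgt B+\hgt B'+1$, and $a$ can be taken even if all vertex weights are equal. If $B'$ is nonempty and the two top edges have the same weight, then the same holds for $h_B-h_{B'}$.
\end{lem}

\begin{proof}
Embed $B'$ in $B$. Every walk makes a nonnegative contribution to $h_B-h_{B'}$. Suppose that some vertex, at depth $j$, is lighter in $B'$ than in $B$. The walks that go straight to it, pause at least once and return show that $h_B-h_{B'}$ is positive from $2j+1$. Here both heights are at least $j$.

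Otherwise some edge of $B$, with upper end in $B'$ and lower end at depth $j$, is lighter in $B'$ or absent from it. Then $\hgt B\geq j$ and $\hgt B'\geq j-1$. If $j\geq2$, the walks that go straight to this edge, oscillate on it and return show that $h_B-h_{B'}$ is positive from $2j$. If $j=1$, then $h_B-h_{B'}$ has a positive coefficient at $t^2$, and $1/(1-h_B)$ is positive from $0$.
\end{proof}

For a weighted tree $G$ of order $n$, define
\[
k_0(G)=\begin{cases}\min\big(n,\,4\lfloor\diam G/2\rfloor\big)&\text{if all vertex weights are equal,}\\ \min(n,\,2\diam G)&\text{otherwise.}\end{cases}
\]

\begin{lem}\label{Lem:strict}
Let $T$ be a rooted weighted tree that is not level greedy, and let $G=T^*$. Then $\M_k(T)<\M_k(G)$ for all even $k\geq k_0(G)$.
\end{lem}

\begin{proof}
Let $\Lambda=-\log\det(I-tA)=\sum_{k\geq1}\M_kt^k/k$. Gaussian elimination, starting with the last level, gives $\Lambda=\sum_i\Lambda_i$, where $\Lambda_i$ is the sum of $-\log(1-e_w)$ over level $i$. The only exception is level $0$ for a root edge $uv$, where
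\begin{equation}\label{Eq:L0}
\Lambda_0=-\log\big((1-e_u)(1-e_v)-\tau\big)=-\log\big((1-s)^2-\delta^2-\tau\big).
\end{equation}
Let $S_i$ be the sum of the $e_w$ over level $i$. Neither $S_i$ nor $\Lambda_i-S_i$ decreases under rearrangement. In general this follows from Lemmas~\ref{Lem:ring} and~\ref{Lem:vertex}. In the exceptional case it follows from Lemma~\ref{Lem:edge}: factoring out $(1-e_u)(1-e_v)$ and $(1-s)^2$ in \eqref{Eq:L0} shows that $\Lambda_0-S_0$ is admissible. Hence, for every $i$ and every $T'$ with $(T')^*=G$,
\begin{equation}\label{Eq:gain}
\Lambda(G)-\Lambda(T)\geq S_i(T')-S_i(T),\qquad\Lambda(G)-\Lambda(T)\geq\Lambda_i(T')-\Lambda_i(T).
\end{equation}

Compare $T$ and $G$ from the last level upwards. On each level, compare first the multisets of the trees $T_w$, and then those of the branches $B_w$. Since $T$ is not level greedy, there is a first discrepancy.

\medskip\noindent\textbf{Case 1:} On a level $i\geq1$ the trees agree, but the branches do not. Then this level contains vertices $u,v$ with $T_u>T_v$ and $q(u)<q(v)$. Exchanging these two edge weights increases $S_{i-1}$ by $t^2(q(v)-q(u))(c_u-c_v)$. By the last part of Lemma~\ref{Lem:defect}, this is positive from some
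\[
a\leq\hgt B_u+\hgt B_v+1\leq\min(n,\diam G+1)\leq k_0(G),
\]
where we used $\diam G\geq2$. Now apply \eqref{Eq:gain}.

\medskip\noindent\textbf{Case 2:} The branches on level $i+1$ agree, and hence form a chain, but the trees on level $i$ do not. For $u,v$ on level $i$, say that $u$ \emph{beats} $v$ if $p(u)\geq p(v)$, $\deg u\geq\deg v$, and every branch with top $u$ is $\geq$ every branch with top $v$. This relation is transitive. If any two vertices are comparable, then the trees on level $i$ agree with those of $G$. So there are incomparable vertices $u,v$, say with $\deg u\geq\deg v$.

Pad the list of branches at $v$ with empty branches until it is as long as the list at $u$. Pair $p(u)$ with $p(v)$, and pair the two lists by a bijection. We claim that this can be done so that one pair is strictly larger at $u$ and another is strictly larger at $v$. Since neither vertex beats the other, there is a candidate pair of each kind. The two candidates conflict only if they share a branch $B$, so that $B_1<B<B_2$ with $B_1,B_2$ in the other list. In that case the list of $B$ has a second entry. This entry is $>B_1$ or $<B_2$, so it can replace $B$ in one of the candidates. This proves the claim.

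Write $e_u-e_v=F_u-F_v$, where $F_u$ is the sum of the differences $h_B-h_{B'}$ or $t(p(u)-p(v))$ over the pairs that are larger at $u$, and $F_v$ is defined likewise. Exchange the members of each pair that is larger at $v$. No empty branch is moved, so the new tree still has rearrangement $G$. The series $e_u,e_v$ become $e_u+F_v,e_v-F_v$, and therefore $(1-e_u)(1-e_v)$ decreases by $F_uF_v$. Thus $\Lambda_i$ increases by $-\log(1-F_uF_vJ)$, where $J=c_uc_v$, or $J=c_uc_v/(1-\tau c_uc_v)$ in the situation of \eqref{Eq:L0}. In both cases the increase is at least $F_uc_u\cdot F_vc_v\neq0$.

Repeat this step until any two vertices on level $i$ are comparable. The process stops because $\Lambda_i$ increases each time. Consider the \emph{last} step, after which the trees on level $i$ agree with those of $G$, and choose a pair that was larger at $u$. If it is the pair of vertex weights, then $F_uc_u$ is positive from $a=1$, since $c_u\geq1/(1-tp(u))$. If it is a pair $B>B'$, then $c_u\geq1/(1-h_B)$, so $F_uc_u$ is positive from some $a\leq\hgt B+\hgt B'+1$ by Lemma~\ref{Lem:defect}. In $G$, the branches $B$ and $B'$ hang from two different vertices of level $i$. Hence $a\leq\diam G$ in either case.

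In the same way, $F_vc_v$ is positive from some $a'\leq\diam G$. The branches involved are disjoint apart from their tops $u$ and $v$, so $a+a'\leq n$. If all vertex weights are equal, then $a$ and $a'$ are even. Therefore $a+a'\leq k_0(G)$, and \eqref{Eq:gain} completes the proof.
\end{proof}

\subsection{Main result}

It remains to show that rearrangements can sort the degrees and all labels simultaneously.

\begin{lem}\label{Lem:sort}
Let $T$ be a labelled tree whose colour classes have degree sequences $D_X$ and $D_Y$. Finitely many rearrangements with respect to vertex roots transform $T$ into $G(D_X,D_Y)$, with every label non-increasing along $x_1,x_2,\dots$ and along $y_1,y_2,\dots$.
\end{lem}

\begin{proof}
Give each vertex the mass $\mu(v)=1+\sum_af_a(v)$, and let $\bar\mu$ be the total mass. Put
\[
\Phi=\sum_{\{u,v\}}\mu(u)\mu(v)d(u,v),\qquad\sigma(v)=\sum_w\mu(w)d(v,w).
\]
By Lemma~\ref{Lem:ring}, $\mu(T)\preccurlyeq\mu(T^*)$ on every level. Apply Lemma~\ref{Lem:N} with two labels equal to $\mu$. It shows that, for each $r$, rearrangement does not increase the sum of $\mu(u)\mu(v)$ over the pairs with $d(u,v)>r$. Hence it does not increase $\Phi$.

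Among the finitely many labelled trees obtainable from $T$ by rearrangements, let $U$ minimize $\Phi$. If $(U')^*=U^*$ for some vertex root, then $\Phi(U')\geq\Phi(U^*)\geq\Phi(U)$.

Let $u\neq v$ lie in the same colour class of $U$, with $\sigma(u)\leq\sigma(v)$. Root $U$ at the middle vertex of the path from $u$ to $v$. The following operations do not change $U^*$:
\begin{itemize}
\item exchanging $f_a(u)$ and $f_a(v)$;
\item exchanging a branch with top $u$ and a branch with top $v$;
\item if $\deg v>\deg u$, moving $\deg v-\deg u$ branches from $v$ to $u$.
\end{itemize}
Each edge contributes to $\Phi$ the product of the masses on its two sides. So an operation that moves a net mass $z$ from $v$ to $u$ changes $\Phi$ by $z(\sigma(u)-\sigma(v))-z^2d(u,v)$. This change is nonnegative, which forces $z\leq0$. Furthermore, for a child $w'$ of any vertex $w$,
\begin{equation}\label{Eq:sigma}
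\sigma(w')=\sigma(w)+\bar\mu-2\mu(U_{w'}),
\end{equation}
where $\mu(U_{w'})$ is the total mass of $U_{w'}$. We conclude that
\begin{equation}\label{Eq:exch}
\deg u\geq\deg v,\qquad f_a(u)\geq f_a(v),\qquad\sigma(u')\leq\sigma(v')
\end{equation}
for all $a$ and all neighbours $u'$ of $u$ and $v'$ of $v$ that are not on the path from $u$ to $v$.

Now root $U$ at a vertex where $\sigma$ is smallest. Along a path leaving the root, the increments in \eqref{Eq:sigma} increase and the first is nonnegative, so $\sigma$ is non-decreasing. List the vertices in breadth-first order, taking the children of each vertex in order of non-decreasing $\sigma$.

We claim that $\sigma(u')\leq\sigma(v')$ whenever $u'$ precedes $v'$ in the same colour class. This is clear if $u'$ is an ancestor or a sibling of $v'$. Otherwise the parent $u$ of $u'$ precedes the parent $v$ of $v'$, and neither $u'$ nor $v'$ is on the path from $u$ to $v$. By induction $\sigma(u)\leq\sigma(v)$, and \eqref{Eq:exch} proves the claim.

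By \eqref{Eq:exch} again, degrees and labels are non-increasing within each class in breadth-first order. Whichever class contains the root, this is the tree of Definition~\ref{Def:bi}, with $x_1y_1$ the edge from the root to its first child.
\end{proof}

\begin{thm}\label{Th:main}
Let $T$ be a weighted tree with degree sequence $D$, vertex weights $P$ and edge weights $Q$, and let $G=G(D,P,Q)$. Then
\[
\M_{k,j}(T)\leq\M_{k,j}(G)\qquad\text{for all $k\geq0$ and $1\leq j\leq n$.}
\]
In particular, $\M_k(T)\leq\M_k(G)$. If $T$ and $G$ are not isomorphic as weighted trees, then $\M_k(T)<\M_k(G)$ for every even $k\geq k_0(G)$.
\end{thm}

\begin{proof}
Subdivide each edge of $T$ once, and label the old vertices by $p$ and the new ones by $q$. Rearranging the subdivision with respect to an old or a new vertex amounts to rearranging $T$ with respect to a vertex or an edge. Moreover, $G(D,(2,\dots,2))$ with sorted labels is the subdivision of $G$. So Lemma~\ref{Lem:sort} provides trees $T=T_0,T_1,\dots,T_l\cong G$, each a rearrangement of its predecessor.

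By Lemmas~\ref{Lem:vertex} and~\ref{Lem:edge}, the sum of $C_v(k;T_i)$ over any set of vertices is at most the corresponding sum for $T_{i+1}$ over a set with equally many vertices on each level. Hence $\M_{k,j}(T_i)\leq\M_{k,j}(T_{i+1})$. If $T\not\cong G$, take $l$ minimal and apply Lemma~\ref{Lem:strict} to the last step.
\end{proof}

\begin{rem}
For unweighted trees, the threshold is attained for every diameter $\geq4$; for smaller diameters the degree sequence determines the tree. Write $(\ell_1,\ell_2,\dots\mid\ell_1',\ell_2',\dots)$ for an edge with pendant paths of the given lengths at its two ends. For $r\geq2$, consider
\begin{align*}
G&=(r,r\mid r-1,r-1),&T&=(r,r-1\mid r,r-1);\\
G&=(r,r,r\mid r,r-1,r-1),&T&=(r,r,r-1\mid r,r,r-1).
\end{align*}
The first pair appears in \cite{AW}. The trees $G$ are greedy, with diameters $2r$ and $2r+1$. In each pair, $s$ and all $\Lambda_i$ with $i\geq1$ agree, while $\delta=0$ for $T$ and $\delta=t^{2r}+\cdots$ for $G$. By \eqref{Eq:L0}, the moments first differ at $k=4r=k_0(G)$. In the first pair this also equals $n$.
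\end{rem}

\begin{thm}\label{Th:hom}
Let $T$ be a labelled tree with degree sequence $D$, whose colour classes have degree sequences $D_X$ and $D_Y$. Let $N$ be as in \eqref{Eq:N}.
\begin{enumerate}
\item[(i)] $N(T)\leq N(G(D_X,D_Y))$, where each label is sorted within each colour class.
\item[(ii)] $N(T)\leq N(G(D))$, where each label is sorted along $g_1,\dots,g_n$.
\item[(iii)] Every graph $H$ has at most as many homomorphisms to $T$ as to $G(D_X,D_Y)$.
\end{enumerate}
\end{thm}

\begin{proof}
Part (i) follows from Lemmas~\ref{Lem:N} and~\ref{Lem:sort}. For (ii), apply (i) to the subdivision of $T$, with labels $0$ on the new vertices and all $r_{ab}$ doubled. For (iii), let $V(H)=\{1,\dots,m\}$ and fix a proper colouring of $H$ with the colours $X,Y$. Let $f_a$ be the indicator of the class assigned to $a$. Put $r_{ab}=1$ for edges of $H$ and $r_{ab}=n$ otherwise. Then $N$ counts the homomorphisms that induce this colouring. Apply (i) and sum over all colourings.
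\end{proof}

\subsection{Consequences of the main result}

We can now say exactly which invariants $\E_f$ are maximized by weighted greedy trees.

\begin{cor}\label{Cor:f}
Let $f(x)=\sum_ka_kx^k$ converge everywhere. The inequality $\E_f(T)\leq\E_f(G(D,P,Q))$ holds for all weighted trees $T$, with $D,P,Q$ as in Theorem~\ref{Th:main}, if and only if $a_k\geq0$ for all $k\geq3$. If in addition $a_k>0$ for some even $k\geq n$, then equality holds only for $T\cong G(D,P,Q)$.
\end{cor}

\begin{proof}
The moments $\M_0,\M_1,\M_2$ depend only on $P$ and $Q$. So sufficiency and the equality case follow from Theorem~\ref{Th:main}.

For necessity, let $k\geq3$. If $k=2r+1$, take an unweighted path on $2r+1$ vertices and raise one vertex weight to $1$. If $k=2r+2$, take an unweighted path with $2r+1$ edges and raise one edge weight to $2$. In the greedy tree $G$ the special vertex or edge is central; in $T$ we shift it by one position. Only closed walks that use the special weight can cause a difference in the moments. Such a walk needs length at least $k$ to reach distance $r$ from the special vertex or edge. At that distance $G$ has two vertices and $T$ has one, and at smaller distances the trees agree. So the moments first differ at $k$, and $\M_k(G)>\M_k(T)$. After multiplying both matrices by $\varepsilon$, the difference of the values of $\E_f$ is $a_k(\M_k(G)-\M_k(T))\varepsilon^k+O(\varepsilon^{k+1})$. Hence $a_k\geq0$.
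\end{proof}

Next, take all labels equal to $1$ in Theorem~\ref{Th:hom}(ii). The case $m=2$ is the result of \cite{SWW} on pairs of vertices at bounded distance. The choice $r_{ab}\in\{1,n\}$ gives the following statement.

\begin{cor}\label{Cor:lazy}
Let $T^\circ$ be obtained from a tree $T$ by adding a loop at every vertex. For every graph $H$, the number of homomorphisms from $H$ to $T^\circ$ is maximized by $G(D)$ among the trees with degree sequence $D$. In particular, for the adjacency matrix $A$, the greedy tree maximizes the sum of all entries of $(A+I)^k$ for every $k$, and hence that of $e^A$.
\end{cor}

\section{Trees with different degree sequences}\label{Sec:diff}

Since Lemmas~\ref{Lem:N}, \ref{Lem:vertex} and~\ref{Lem:edge} only require domination, they also compare trees with different degrees and weights.

\begin{thm}\label{Th:maj}
Let $T$ be a weighted tree with degree sequence $D$, vertex weights $P$ and edge weights $Q$. Let $D',P',Q'$ be the corresponding lists for another weighted tree of the same order. If $D\preccurlyeq D'$, $P\preccurlyeq P'$ and $Q\preccurlyeq Q'$, then
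\[
\M_{k,j}(T)\leq\M_{k,j}(G(D',P',Q'))\qquad\text{for all $k\geq0$ and $1\leq j\leq n$.}
\]
Likewise, Theorem~\ref{Th:hom} remains true if $D$, or the pair $D_X,D_Y$, is replaced on the right by majorizing sequences of another tree.
\end{thm}

\begin{proof}
A \emph{transfer} replaces two entries $a\geq b$ of a list by $a+\varepsilon$ and $b-\varepsilon$, where $\varepsilon>0$. We use the following standard fact \cite[Chapters 2 and 5]{MOA}. If $P\preccurlyeq P'$, then $P'$ is obtained from $P$ by increasing entries and then making finitely many transfers, none of which produces an entry below $\min P'$. For integer lists with equal sums, transfers with $\varepsilon=1$ suffice.

Increasing a weight does not decrease any entry of $A^k$. For a transfer between the degrees or the weights of two vertices, root the tree at the vertex or edge midway between them. For a transfer between two edges, root it midway between their midpoints. The two entries then belong to the same level, and the transfer does not change the level sizes. The level greedy tree with the modified entries thus dominates the current tree, and $\M_{k,j}$ does not decrease by Lemmas~\ref{Lem:vertex} and~\ref{Lem:edge}. We eventually reach a tree with lists $D',P',Q'$, to which Theorem~\ref{Th:main} applies.

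For Theorem~\ref{Th:hom}(i), transfers are made within a colour class, so the root is a vertex and Lemma~\ref{Lem:N} applies. Parts (ii) and (iii) follow from (i) as before.
\end{proof}

\begin{cor}
Among the trees whose degree sequence is majorized by a tree degree sequence $D$, the greedy tree $G(D)$ maximizes $\tr L^k$ for every $k\geq0$, where $L$ is the Laplacian matrix. It is the only maximizer of the Laplacian Estrada index $\tr e^L$. In particular, these statements hold for the Volkmann tree $G(\Delta,\dots,\Delta,r,1,\dots,1)$, $1\leq r\leq\Delta$, among the trees of the same order with maximum degree at most $\Delta$.
\end{cor}

\begin{proof}
Changing signs on one colour class shows that $L$ is similar to the matrix with $p=\deg$ and $q=1$. So the inequalities follow from Theorem~\ref{Th:maj} with $D'=P'=D$. Uniqueness among the trees with degree sequence $D$ follows from Corollary~\ref{Cor:f}.

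If $T$ has a different degree sequence, then its vector of degrees is a nontrivial convex combination of permutations of $D$. As $\tr\exp$ is strictly convex on symmetric matrices, using one of these permutations as vertex weights on $T$ gives a value larger than $\tr e^{L(T)}$. By Theorem~\ref{Th:maj}, that value is still at most $\tr e^{L(G(D))}$. Finally, the degree sequence of the Volkmann tree majorizes that of every tree of the same order with degrees at most $\Delta$.
\end{proof}

The edge weights may depend on the degrees too. Recall that $\varphi$ is \emph{supermodular} if $\varphi(x,y)+\varphi(x',y')\geq\varphi(x,y')+\varphi(x',y)$ whenever $x\geq x'$ and $y\geq y'$.

\begin{cor}
Let $\psi\geq0$ be non-decreasing, and let $\varphi>0$ be symmetric, non-decreasing and supermodular. Give every tree the weights $p(v)=\psi(\deg v)$ and $q(uv)=\varphi(\deg u,\deg v)$. Then $G(D)$ maximizes every $\M_{k,j}$ among the trees with degree sequence $D$.
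\end{cor}

\begin{proof}
With these weights $G(D)$ is a weighted greedy tree, and the list $P$ depends only on $D$. Root $T$ at a vertex of largest degree. Taken over all edges, the multiset of degrees of the upper ends and that of the lower ends depend only on $D$. In $G(D)$ they are paired in the same order. For real $z$ the function $\max(\varphi-z,0)$ is supermodular, so its sum over the edges is largest for this pairing (compare \cite{Wa}). As $z$ is arbitrary, the edge weights of $T$ are in the relation $\preccurlyeq$ to those of $G(D)$, and Theorem~\ref{Th:maj} applies.
\end{proof}

\section{Arbitrary walks and real exponents}\label{Sec:limits}

In this section all trees are unweighted, and $W(k;T)$ is the number of walks of length $k$ in $T$. The first part of the next theorem shows that neither the colour classes in Theorem~\ref{Th:hom}(iii) nor the loops in Corollary~\ref{Cor:lazy} can be dispensed with, even for paths $H$.

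\begin{thm}\label{Th:neg}
\leavevmode
\begin{enumerate}
\item[(i)] For every sufficiently large $k$ there is a tree $T$, with degree sequence $D$ say, such that $W(k;T)>W(k;G(D))$.
\item[(ii)] For every real $\alpha>0$ that is not an even integer there is a tree $T$, with degree sequence $D$ say, such that $\sum_i|\lambda_i(T)|^\alpha>\sum_i|\lambda_i(G(D))|^\alpha$.
\end{enumerate}
\end{thm}

Both parts use the same construction. Let $\ell\geq3$ and $\eta\in\{0,1\}$. Let $B$ be the branch of height $\ell$ in which the vertices at depths $1,\dots,\ell-2$ have two children and those at depth $\ell-1$ have $1+\eta$ children. Obtain $B^+$ from $B$ by adding a leaf at depth $\ell+\eta$, and $B^-$ by deleting a leaf at depth $\ell$.

Attach $10^6$ branches to each end of an edge $uv$. One of all these branches is $B^+$, one is $B^-$, and the others are copies of $B$. In $G$ we attach $B^+$ to $u$ and $B^-$ to $v$. In $T$ we attach both to $u$. The two trees have the same degree sequence.

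The tree $G$ is greedy. Indeed, breadth-first search starting with $u,v$ lists the remaining vertices by their depth in the branches, with those below $u$ first at each depth. We can make the parent of the added leaf first at its depth and the parent of the deleted leaf last at its depth. Then the degrees are non-increasing.

Let $b_B$ be the generating function of the walks of positive length that start at the top of a branch $B$ and never return to it. If a branch $B_2$ arises from a branch $B_1$ by adding a leaf at depth $j\geq2$, then
\begin{equation}\label{Eq:leaf}
h_{B_2}-h_{B_1}=t^{2j}\prod_wc_w(B_1)c_w(B_2),\qquad b_{B_2}-b_{B_1}=t^j(1+t\omega)\prod_wc_w(B_2).
\end{equation}
Here $w$ runs through the vertices strictly between the top and the new leaf, and $\omega$ enumerates the walks in $B_1$ that start at the parent of the new leaf and avoid the top. The first identity follows by iterating \eqref{Eq:rec}. For the second, split a walk at its last visit to the new leaf, and split the first part at its last visit to each $w$.

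Root both trees at $uv$, and define $s,\delta$ by \eqref{Eq:sd}. Define $\beta,\gamma$ by letting $\beta+\gamma-1$ and $\beta-\gamma-1$ be the sums of the series $b$ over the branches at $u$ and at $v$, respectively. Then $s$, $\beta$ and $Z=(1-s)^2-t^2$ are the same for $G$ and $T$, whereas
\begin{equation}\label{Eq:diff}
\delta_G^2-\delta_T^2=(h_{B^+}-h_B)(h_B-h_{B^-}),\qquad
\gamma_G^2-\gamma_T^2=(b_{B^+}-b_B)(b_B-b_{B^-}).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{Th:neg}]
(i) Split each walk that meets $\{u,v\}$ at its first and last visit to this set. The generating function of these walks is
\begin{multline}\label{Eq:W}
\begin{pmatrix}\beta+\gamma&\beta-\gamma\end{pmatrix}
\begin{pmatrix}1-s-\delta&-t\\-t&1-s+\delta\end{pmatrix}^{-1}
\begin{pmatrix}\beta+\gamma\\\beta-\gamma\end{pmatrix}\\
=2\,\frac{(1-s+t)\beta^2+(1-s-t)\gamma^2+2\beta\gamma\delta}{Z-\delta^2}.
\end{multline}
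The remaining walks are equally numerous in $G$ and $T$. Take $\ell=\lfloor\sqrt k\rfloor$, and put $\rho=10^{-3}$ and $\varepsilon=(3\rho)^\ell$. All implied constants below are independent of $k$.

The degrees inside the branches are at most $3$, so the coefficient of $t^j$ in each of their series $b,c,h,\omega$ is at most $3^j$. For $|t|\leq\rho$ we therefore have
\[
\beta=O(1),\qquad\gamma=O(\varepsilon),\qquad\delta=O(\varepsilon^2),\qquad|s-10^6t^2|\leq\frac{9\rho^2}{1-9\rho^2}<10^{-5}.
\]
For $t=\rho e^{i\theta}$ we have $|1-10^6t^2-t|=|2i\sin\theta+\rho|\geq10^{-3}$. By Rouch\'e's theorem, $1-s-t$ has exactly one zero $t_0$ in $|t|\leq\rho$, and it is simple. A sign change shows that $\rho/2<t_0<\rho$. As $\ell\to\infty$, the series $s$ converges uniformly on $|t|\leq1/4$ to a function that satisfies the same estimate. So $t_0$ tends to a limit smaller than $\rho$.

Since $s$ is even, the only zeros of $Z$ in $|t|\leq\rho$ are the simple zeros $\pm t_0$. Let $\Omega$ be this closed disc with the open discs of radius $1/k$ around $\pm t_0$ removed. On $\Omega$ we have $1/Z=O(k)$, and hence $Z-\delta^2\neq0$ for large $k$. Put $\xi=\gamma_G^2-\gamma_T^2$. On $\Omega$, the function \eqref{Eq:W} for $G$ minus the one for $T$ is analytic and equals
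\[
\frac{2\xi}{1-s+t}+O(k^2\varepsilon^3).
\]
Apply Cauchy's coefficient formula on the boundary of $\Omega$, where $|t|^{-k}=O(t_0^{-k})$. The only pole of the main term in $|t|\leq\rho$ is $-t_0$, so we obtain
\[
t_0^{k+1}\big(W(k;G)-W(k;T)\big)=(-1)^k\frac{2\xi(-t_0)}{1+s'(t_0)}+O\big(k^2\varepsilon^3+(t_0/\rho)^k\big).
\]
The denominator is positive and bounded. At $t=-t_0$ we have $c_w\geq1$ and $1+t\omega\geq1/2$. By \eqref{Eq:leaf} and \eqref{Eq:diff}, $\xi(-t_0)$ has sign $(-1)^\eta$ and modulus at least $t_0^{2\ell+1}/4$. Now $(3\rho)^3=27\cdot10^{-9}$, while $t_0^2>250\cdot10^{-9}$, and $(t_0/\rho)^k$ decays exponentially in $k\geq\ell^2$. So the error term is negligible, and $W(k;G)-W(k;T)$ has sign $(-1)^{k+\eta}$ for large $k$. Choose $\eta$ such that $k+\eta$ is odd.

\medskip
(ii) We use an integral of Coulson type. Let $m$ be the integer with $2m<\alpha<2m+2$, and let $\Theta(x)$ be $\log(1+x)$ minus its Taylor polynomial of degree $m$. Since $\Theta'(x)=(-x)^m/(1+x)$, the function $\Theta$ has constant sign for $x>0$. By scaling,
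\[
\int_0^\infty\Theta(\lambda^2y^2)\,y^{-\alpha-1}\,dy=\kappa|\lambda|^\alpha
\]
with a finite constant $\kappa\neq0$ that depends only on $\alpha$.

Choose $\ell\geq3$ with $4\ell>\alpha$. By \eqref{Eq:L0},
\[
\frac{\det(I-tA(G))}{\det(I-tA(T))}=\frac{Z-\delta_G^2}{Z-\delta_T^2}=1+O(t^{4\ell}),
\]
so $G$ and $T$ have the same moments of order at most $2m$. We sum the integral over both spectra and subtract, so that the Taylor polynomials cancel. As the spectra are symmetric, $\prod_j(1+\lambda_j^2y^2)=\det(I-iyA)^2$. Hence
\[
\kappa\sum_j\big(|\lambda_j(G)|^\alpha-|\lambda_j(T)|^\alpha\big)=2\int_0^\infty\log\frac{Z-\delta_G^2}{Z-\delta_T^2}\bigg|_{t=iy}\,y^{-\alpha-1}\,dy .
\]
All series here are rational functions. At $t=iy$, induction in \eqref{Eq:rec} gives $e_w\leq0$ and $c_w>0$. Thus $Z-\delta^2=(1-e_u)(1-e_v)+y^2>0$ for both trees. By \eqref{Eq:leaf} and \eqref{Eq:diff}, $\delta_G^2-\delta_T^2$ has sign $(-1)^\eta$ for all $y>0$. So the integral is negative for $\eta=0$ and positive for $\eta=1$, and one of these two choices proves the assertion.
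\end{proof}

\begin{rem}
A tree that maximizes $W(k;\cdot)$ for all $k$ also maximizes the spectral radius, and is therefore greedy by the uniqueness statement in \cite{BL}. For the degree sequences in Theorem~\ref{Th:neg}(i), there is consequently no tree with the most walks of every length. By Theorem~\ref{Th:hom}(iii), the maximum for each single $k$ is attained by $G(D_X,D_Y)$ for some division of $D$ into two colour classes. We do not determine which division is best.
\end{rem}

\end{document}
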